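\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\sH}{\mathsf H}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sX}{\mathsf X}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\noindent{\large\bf Independent sources in real Hilbert spaces: Why the theory exceeds the complex one and how repetition makes it complex}

\bigskip
\noindent{\small Claude. Autonomous unpublished manuscript}

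\bigskip
\noindent{\small{\bf Abstract}.
If independent sources are described by product states, real quantum theory produces fewer network correlations than complex quantum theory. Hoffreumon and Woods recently showed that it produces all the complex correlations if independence only means that no measurement reveals a correlation between the sources. We settle the converse problem, namely whether it then produces anything else.
In the first part of the paper we classify the operationally independent states of commuting operator algebras on real, complex or quaternionic Hilbert spaces. Unless its hidden correlations are confined to a star or a triangle of sources, such a state is the real part of a product taken over the complex or the split-complex numbers.
In the second part we prove that the real and complex correlations of a connected network coincide if and only if one source reaches every party. In the entanglement-swapping network the Mermin expression attains the value $4$ in the real theory, while its complex maximum is $2\sqrt2$.
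In the third part we require that the preparation can be repeated with all the sources of all the rounds still independent. We determine exactly which states allow $m$ rounds. Those allowing any number of rounds give precisely the complex correlations, in every network. With $m\geq2$ rounds the deviation from the complex theory is at most $\pi^2/(8m^2)$. Two rounds remove it for two sources, but no finite number of rounds does so in the triangle network.}

\tableofcontents

\section{Introduction}

Networks with several independent sources are the setting in which real and complex quantum theory have been separated. The separation depends on what is meant by independence. We fix the terminology and review the known results before stating ours.

\subsection{Networks and their quantum models}

A {\bf network} $\cN$ consists of a finite set $\cP$ of {\bf parties} and a finite set $S$ of {\bf sources}. The source $s$ sends a system to each party in a non-empty set $R_s\subset\cP$, and every party receives at least one system. The network is {\bf connected} if $\cP$ cannot be split into two non-empty classes with every $R_s$ contained in one class. Two examples with parties $A,B,C$ will recur. The {\bf bilocal}, or entanglement-swapping, network has $R_1=\{A,B\}$ and $R_2=\{B,C\}$. The {\bf triangle} has $R_1=\{C,A\}$, $R_2=\{A,B\}$ and $R_3=\{B,C\}$.

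\begin{definition}
A real or complex {\bf model} for $\cN$ is given by finite-dimensional real or complex Hilbert spaces $\sH_{s,\mu}$, for $s\in S$ and $\mu\in R_s$, a density matrix $\rho$ on their tensor product, and measurements (POVMs) $\{E^\mu_{a|x}\}_a$ on $\bigotimes_s\sH_{s,\mu}$ for each party $\mu$. The settings $x$ and the outcomes $a$ range over finite sets. The {\bf behaviour} of the model is
$$p(\mathbf a|\bx)=\tr\Big(\rho\,\bigotimes_\mu E^\mu_{a_\mu|x_\mu}\Big).$$
We write $\sH_s:=\bigotimes_\mu\sH_{s,\mu}$ for the space of the source $s$. We denote by $\cC(\cN)$ the set of behaviours of complex models whose state is a product $\bigotimes_s\sigma_s$ of states on the spaces $\sH_s$.
\end{definition}

\subsection{Two notions of independence}

Real models reproduce every complex behaviour when a single source reaches all the parties \cite{PV,MMG}. Renou et al.\ \cite{Renou} proved that this fails in the bilocal network if the real state is required to be a product. Weilenmann, Gisin and Sekatski \cite{WGS} showed that a partial form of that requirement suffices.

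Over $\R$, however, a state need not be a product in order to look like one. Let
$$\sX:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \sZ:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \sJ:=\sX\sZ=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
No pair of local real measurements distinguishes the two-rebit state $\frac14(I+\sJ\otimes\sJ)$ from $\frac14I$ (see \cite{CFR,HaW}). Hoffreumon and Woods \cite{HW1} therefore proposed to define independence by the absence of observable correlations. We use the following version of their condition.

\begin{definition}\label{defop}
The state $\rho$ of a real model is {\bf operationally independent}, or just {\bf independent}, if
$$\tr(\rho\,XY)=\tr(\rho X)\tr(\rho Y)$$
whenever $X$ and $Y$ are symmetric operators acting on two disjoint groups of sources. We denote by $\cR(\cN)$ the set of behaviours of real models with an independent state.
\end{definition}

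Thus the outcomes of arbitrary measurements on disjoint groups of sources are independent. We allow joint measurements within a group because the parties of a network perform such measurements. The condition implies factorisation for measurements carried out separately on each source.

\subsection{The problem of the converse inclusion}

The main theorem of \cite{HW1} says that every behaviour in $\cC(\cN)$ has a real model with operationally independent sources. Hence the real theory cannot be refuted as long as the complex one is not. This result and its interpretation are discussed further in \cite{HW2,HW3,PR,DG}.

An inclusion does not make two theories equivalent, and two questions remain.
\begin{itemize}
\item[(1)] Does real quantum theory with operationally independent sources have the {\em same} network correlations as complex quantum theory?
\item[(2)] If not, is there a condition on observable statistics which selects exactly the complex correlations?
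\end{itemize}
The answer to (1) is positive for Bell scenarios, and \cite{HW3} extends this to commuting real measurements of two parties in finite dimension. To our knowledge neither question has been answered for networks in general, nor for the bilocal network.

\subsection{Main results of this work}

Theorem \ref{main1} answers question (1) for every connected network: the real and complex behaviours coincide if and only if some source reaches all the parties. In every other case a real model violates a linear inequality valid on $\cC(\cN)$, so neither limits nor shared randomness close the gap. In the bilocal network the values are $4$ and $2\sqrt2$.

Question (2) is answered by Theorems \ref{repeat} and \ref{main2}. An experiment consists of many rounds, and we ask that Definition \ref{defop} can hold for the sources of all the rounds together. We prove that a state has this property if and only if it is the real part of a complex product state. The resulting behaviours are exactly those in $\cC(\cN)$. We also characterise the states which allow a given finite number of rounds.

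Both theorems rest on a classification of independent states (Theorem \ref{class}), which holds in any dimension and also in quaternionic Hilbert spaces. The imaginary unit shared by all the systems, which is {\em postulated} in \cite{Stu,ABW} and {\em built into} the simulations of \cite{MMG,HW1}, is here a consequence of independence and positivity. Proposition \ref{centre} exhibits it as an operator. Two estimates for complex models are proved in the Appendix.

\section{Independent states on real operator algebras}

This section classifies independent states. The network plays no role in it, and the dimension is arbitrary.

\subsection{Sources and states}

A {\bf source algebra} is a norm-closed unital real $^*$-algebra of bounded operators on a real Hilbert space. Let $(\cA_s)_{s\in S}$ be a family of source algebras. For $T\subset S$ we denote by $\cA_T$ the algebraic tensor product over $\R$ of the $\cA_s$ with $s\in T$, viewed as a subalgebra of $\cA:=\cA_S$. If $S$ is infinite, an elementary tensor has only finitely many factors different from $I$.

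A {\bf state} is a linear map $\omega:\cA\to\R$ with $\omega(I)=1$, $\omega(X^*)=\omega(X)$ and $\omega(X^*X)\geq0$. In particular it vanishes on antiselfadjoint elements. Its restriction to $\cA_s$ is denoted by $\omega_s$. It is {\bf independent} if
$$\omega(XY)=\omega(X)\omega(Y)$$
for all selfadjoint $X\in\cA_T$ and $Y\in\cA_{T'}$ with $T\cap T'=\emptyset$. When $\cA_s$ consists of all the operators on $\sH_s$, this is Definition \ref{defop}.

\begin{remark}\label{quat}
Quaternionic Hilbert spaces are included. Such a space is a real Hilbert space for the scalar product $\re\langle\cdot|\cdot\rangle$, and norms and adjoints of operators are unchanged \cite[Prop.~2.1]{MO}. If the $\cA_s$ are mutually commuting algebras of quaternionic-linear operators and $\psi$ is a unit vector, then $\bigotimes_sx_s\mapsto\re\langle\psi|\prod_sx_s\,\psi\rangle$ is a state in our sense. The same holds for mixtures of vectors and for complex Hilbert spaces.
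\end{remark}

Let $\Lambda_s$ be the space of antiselfadjoint elements of $\cA_s$.

\begin{definition}
The {\bf hidden correlation} of two distinct sources $s,t$ is the bilinear form
$$K_{st}(x,y):=\omega(xy),\qquad x\in\Lambda_s,\ y\in\Lambda_t.$$
The {\bf graph} of $\omega$ has vertex set $S$ and an edge $\{s,t\}$ whenever $K_{st}\neq0$. A source is {\bf active} if it belongs to an edge.
\end{definition}

Hardy and Wootters \cite{HaW} observed that real states are determined by joint measurements on pairs of systems. For independent states this takes the following form.

\begin{lemma}\label{wick}
Let $\omega$ be independent. Consider an elementary tensor $\bigotimes_sx_s$ with $x_s\in\Lambda_s$ for $s\in T$ and $x_s$ selfadjoint for $s\notin T$. If $|T|$ is odd, $\omega$ vanishes on it. If $|T|$ is even, then for every partition of $T$ into pairs
\begin{equation}\label{eqwick}
\omega\Big(\bigotimes_sx_s\Big)=\prod_{s\notin T}\omega_s(x_s)\prod_{\text{\rm pairs }\{s,t\}}K_{st}(x_s,x_t).
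\end{equation}
Consequently $\omega$ is determined by the $\omega_s$ and the $K_{st}$, and for distinct $s,t,u,v$
\begin{equation}\label{four}
K_{st}(x,y)\,K_{uv}(z,w)=K_{su}(x,z)\,K_{tv}(y,w).
\end{equation}
\end{lemma}

\begin{proof}
If $|T|$ is odd, the tensor is antiselfadjoint. If $|T|$ is even, it is the product of the selfadjoint elements $x_s$ ($s\notin T$) and $x_sx_t$ (one for each pair). These belong to disjoint groups of sources, so independence splits them off one at a time. Tensors of the stated kind span $\cA$. Finally, (\ref{four}) compares two pairings of four sources.
\end{proof}

\subsection{Classification of the hidden correlations}

For $\epsilon=\pm1$ consider the commutative algebra $\R\oplus\R e$ with $e^2=\epsilon$, and put $\re(a+be):=a$. This is $\C$ if $\epsilon=-1$ and the algebra of {\bf split-complex numbers} if $\epsilon=1$.

\begin{definition}
An {\bf $\epsilon$-product} is a functional on $\cA$ of the form
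\begin{equation}\label{eprod}
\omega\Big(\bigotimes_sx_s\Big)=\re\prod_s\varphi_s(x_s),\qquad\varphi_s=\omega_s+e\,k_s,
\end{equation}
where $\omega_s$ is a state on $\cA_s$ and $k_s:\cA_s\to\R$ is linear with $k_s(x^*)=-k_s(x)$. It is {\bf of complex type} if it has such a representation with $\epsilon=-1$ in which every $\varphi_s$ extends complex-linearly to a state on $\cA_s\otimes\C$. A $(+1)$-product with at least three non-zero $k_s$ is {\bf of split type}.
\end{definition}

An $\epsilon$-product has marginals $\omega_s$ and hidden correlations $K_{st}=\epsilon\,k_s\otimes k_t$. It need not be positive. It is positive if it is of complex type, since a product of states on complex $^*$-algebras is a state.

An $\epsilon$-product which is a state is always independent. Indeed, $\varphi:=\bigotimes_s\varphi_s$ turns the adjoint into the conjugation $e\mapsto-e$, so it is real on selfadjoint elements. It is also multiplicative across disjoint groups of sources. The next theorem provides a converse.

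\begin{theorem}\label{class}
The following facts hold.
\begin{itemize}
\item[(a)] Let $\omega$ be an independent state. If its graph has two disjoint edges, then $\omega$ is an $\epsilon$-product. Otherwise its edges, if any, form a star or a triangle.
\item[(b)] If an $\epsilon$-product has at least three active sources, then $\epsilon$ is unique and the family $(k_s)$ is unique up to a common sign.
\end{itemize}
\end{theorem}

\begin{proof}
(a) A non-empty family of pairwise intersecting edges is a star or a triangle. Assume therefore that there are two disjoint edges, and let $Q$ be the set of their four endpoints. By (\ref{four}), the four endpoints of any two disjoint edges are pairwise adjacent. In particular this holds for $Q$.

{\em Any two active sources are adjacent.} Let $\{s,t\}$ be an edge. The set $Q\setminus\{s,t\}$ has at least two elements, and any two of them form an edge disjoint from $\{s,t\}$. Hence $s$ is adjacent to every element of $Q\setminus\{s\}$. If $s,s'$ are distinct active sources outside $Q$, pick $u\neq v$ in $Q$. The edges $\{s,u\}$ and $\{s',v\}$ are disjoint, so $s$ and $s'$ are adjacent.

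{\em The forms have rank one.} Let $s,t,u$ be distinct and active, and let $v$ be a fourth active source. Choose $z,w$ with $K_{uv}(z,w)\neq0$. Then (\ref{four}) shows that $K_{st}$ is the tensor product of two functionals, the first of which is $K_{su}(\cdot,z)$. The form $K_{su}$ has rank one for the same reason, so $K_{st}$ and $K_{su}$ have proportional first factors. Thus there are non-zero functionals $f_s$ on $\Lambda_s$ and non-zero reals $c_{st}=c_{ts}$ such that
$$K_{st}=c_{st}\,f_s\otimes f_t,\qquad c_{st}c_{uv}=c_{su}c_{tv}$$
for distinct active $s,t,u,v$.

{\em The coefficients factorise.} Fix an active source $o$. For distinct active $s,t\neq o$ put $d:=c_{os}c_{ot}/c_{st}$. Replacing $t$ by another source $u$ does not change $d$, because $c_{ot}c_{su}=c_{ou}c_{st}$. By symmetry $d$ depends on neither $s$ nor $t$. Let $\epsilon$ be the sign of $d$, and define
$$k_o:=|d|^{1/2}f_o,\qquad k_s:=\epsilon\,|d|^{-1/2}c_{os}f_s\quad\text{for active }s\neq o.$$
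Put $k_s:=0$ for the other sources, and extend every $k_s$ by zero on the selfadjoint elements. Then $K_{st}=\epsilon\,k_s\otimes k_t$ for all $s\neq t$. Substituting this into (\ref{eqwick}) gives (\ref{eprod}).

(b) Since there is an edge, $k_s\neq0$ exactly when $s$ is active. For distinct active $s,t,u$,
$$K_{st}(x,y)\,K_{su}(x,z)=\epsilon\,k_s(x)^2\,K_{tu}(y,z).$$
Hence $\omega$ determines $\epsilon k_s(x)^2$ for every $x$, and so it determines $\epsilon$ and $\pm k_s$. The relative signs are fixed by the forms $K_{st}$.
\end{proof}

\subsection{Positivity}

Positivity is what distinguishes the two signs. Given a representation (\ref{eprod}), write $\|x\|_s:=\omega_s(x^*x)^{1/2}$ and define the {\bf amplitude}
$$\alpha_s:=\sup\{|k_s(x^*y)|\,:\,x,y\in\cA_s,\ \|x\|_s\leq1,\ \|y\|_s\leq1\}\in[0,\infty].$$
It vanishes only if $k_s=0$. If it is finite, rescaling gives $|k_s(x^*y)|\leq\alpha_s\|x\|_s\|y\|_s$ for all $x,y$.

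\begin{proposition}\label{pos}
Let $S$ be finite and let $\omega$ be an $\epsilon$-product with at least two non-zero $k_s$. The following facts hold.
\begin{itemize}
\item[(a)] If $\omega$ is a state, all the amplitudes are finite and $\alpha_s\alpha_t\leq1$ for $s\neq t$.
\item[(b)] The functional $\omega_s+ik_s$ extends to a state on $\cA_s\otimes\C$ if and only if $\alpha_s\leq1$.
\item[(c)] If $\epsilon=1$, then $\omega$ is a state if and only if
$$\theta:=\sum_s\arctan\alpha_s\leq\frac\pi2.$$
In that case $\omega(Z^*Z)\geq\cos\theta\cdot\big(\bigotimes_s\omega_s\big)(Z^*Z)$ for all $Z\in\cA$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $x,y\in\cA_s$ and $x',y'\in\cA_t$, and put $Z_1:=xx'-yy'$ and $Z_2:=xy'+yx'$. Expanding with (\ref{eprod}) we find
$$\omega(Z_1^*Z_1+Z_2^*Z_2)=(\|x\|_s^2+\|y\|_s^2)(\|x'\|_t^2+\|y'\|_t^2)-4\epsilon\,k_s(x^*y)\,k_t(x'^*y').$$
This is non-negative, also after replacing $y$ by $-y$. Hence $|k_s(x^*y)k_t(x'^*y')|\leq1$ when the four seminorms are at most $1$. For every $s$ there is $t\neq s$ with $k_t\neq0$, so $\alpha_s$ is finite, and the inequality follows.

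(b) The value of the extension on $(x+iy)^*(x+iy)$ is $\|x\|_s^2+\|y\|_s^2-2k_s(x^*y)$. This is non-negative for all $x,y$ exactly when $\alpha_s\leq1$.

(c) Either condition implies that all the amplitudes are finite, so we assume this. Let $\mathsf K_s$ be the real Hilbert space obtained from $\cA_s$ and the form $\omega_s(x^*y)$ by quotient and completion. There is an antiselfadjoint operator $T_s$ on $\mathsf K_s$, of norm $\alpha_s$, with $k_s(x^*y)=(x|T_sy)$. By (\ref{eprod}), $\omega(Z^*Z)=(Z|EZ)$ in $\bigotimes_s\mathsf K_s$, where
$$E:=\sum_{T\subset S,\ |T|\text{ even}}\ \prod_{s\in T}T_s.$$
The elements of $\cA$ are dense in this space, so $\omega$ is a state if and only if $E\geq0$.

After complexification, $-iT_s$ is selfadjoint. Its spectrum $\Sigma_s$ is symmetric about $0$, so $\pm\alpha_s\in\Sigma_s\subset[-\alpha_s,\alpha_s]$. These operators act on different tensor factors. Therefore the spectrum of $E$ is the image of $\prod_s\Sigma_s$ under
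$$F(\lambda):=\re\prod_s(1+i\lambda_s)=\frac{\cos\big(\sum_s\arctan\lambda_s\big)}{\prod_s\cos(\arctan\lambda_s)}.$$
As $F$ is affine in each variable, it is non-negative on $\prod_s\Sigma_s$ if and only if it is non-negative on the box $\prod_s[-\alpha_s,\alpha_s]$. On this box $\sum_s\arctan\lambda_s$ takes every value in $[-\theta,\theta]$. Thus $E\geq0$ if and only if $\theta\leq\pi/2$. In that case $F\geq\cos\theta$ on the box, so $E\geq\cos\theta\cdot I$.
\end{proof}

\section{Real and complex behaviours in a single round}

We now return to networks. From here on $\xi:=(1,i)^{\mathsf T}/\sqrt2\in\C^2$. The vectors $\xi$ and $\bar\xi$ are orthonormal.

\subsection{Models of complex type}

The construction in the next proof is the simulation of \cite{MMG,HW1}. We include it because we need the form of the resulting state.

\begin{proposition}\label{simul}
A behaviour belongs to $\cC(\cN)$ if and only if it has a real model whose state is of complex type. In particular $\cC(\cN)\subset\cR(\cN)$.
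\end{proposition}

\begin{proof}
A state of complex type is the entrywise real part of $\bigotimes_s\tau_s$, for some density matrices $\tau_s$ on $\sH_s\otimes\C$. These two operators give the same expectation to every real symmetric operator. Hence the behaviour belongs to $\cC(\cN)$.

Conversely, take a complex model with spaces $\C^{d_{s,\mu}}$ and state $\bigotimes_s\sigma_s$. Put $\sH_{s,\mu}:=\R^{d_{s,\mu}}\otimes\R^2$ and $\tau_s:=\sigma_s\otimes(\xi\xi^*)^{\otimes R_s}$, and let $\rho$ be the real part of $\bigotimes_s\tau_s$. Each party selects one of its additional factors $\R^2$ and replaces each effect $E$ by
$$E\otimes\xi\xi^*+\bar E\otimes\bar\xi\bar\xi^*.$$
The new effects are real, positive and sum to the identity. They give the original behaviour in the state $\bigotimes_s\tau_s$, and hence in $\rho$.
\end{proof}

\subsection{A real model for the Mermin correlations}

Let $U$ be a set of $N$ parties, each with settings $0,1$ and outcomes $\pm1$. The {\bf Mermin expression} \cite{Mermin} is
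$$M_U:=\sum_{\bx\in\{0,1\}^U,\ |\bx|\text{ even}}(-1)^{|\bx|/2}\Big\langle\prod_{\mu\in U}a_\mu\Big\rangle_{\bx},$$
where $|\bx|$ is the number of entries equal to $1$. It has $2^{N-1}$ terms, so $M_U\leq2^{N-1}$ for every behaviour. If the parties measure the observables $A_{\mu,0},A_{\mu,1}$, it is the expectation of
\begin{equation}\label{merminop}
\frac12\bigotimes_\mu(A_{\mu,0}+iA_{\mu,1})+\frac12\bigotimes_\mu(A_{\mu,0}-iA_{\mu,1}).
\end{equation}

\begin{proposition}\label{realmermin}
Let $s,t$ be sources such that $R_s\cap R_t$, $R_s\setminus R_t$ and $R_t\setminus R_s$ are all non-empty. Put $U:=R_s\cup R_t$ and $N:=|U|$. Then some behaviour in $\cR(\cN)$ has $M_U=2^{N-1}$.
\end{proposition}

\begin{proof}
We begin with the bilocal network. Let $P$ and $Q$ be the left multiplications by the quaternions $i$ and $j$ on $\mathbb H=\R^4$. They are antisymmetric, they anticommute and $P^2=Q^2=-I$. The first source has space $\R^2\otimes\R^4$, with the first factor going to $A$ and the second to $B$. The second source has space $\R^2\otimes\R^2$, with the first factor going to $B$ and the second to $C$. The observables are
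$$A_0=C_0=\sZ,\qquad A_1=C_1=\sX,\qquad B_0=P\otimes\sJ,\qquad B_1=Q\otimes\sJ.$$
For each party these are two anticommuting symmetric involutions. With the factors grouped by source, the four terms of the Mermin operator are
\begin{align*}
g_1&=(\sZ\otimes P)\otimes(\sJ\otimes\sZ),& g_2&=-(\sZ\otimes Q)\otimes(\sJ\otimes\sX),\\
g_3&=-(\sX\otimes Q)\otimes(\sJ\otimes\sZ),& g_4&=-(\sX\otimes P)\otimes(\sJ\otimes\sX).
\end{align*}
They are commuting symmetric involutions with $g_1g_2g_3=g_4$. Moreover
\begin{gather*}
g_1g_2=-(I\otimes PQ)\otimes(I\otimes\sJ),\qquad g_2g_3=-(\sJ\otimes I)\otimes(I\otimes\sJ),\\
g_1g_3=-(\sJ\otimes PQ)\otimes(I\otimes I).
\end{gather*}
All seven operators are traceless. Hence
$$\rho:=\tfrac1{32}(I+g_1)(I+g_2)(I+g_3)$$
is a real density matrix. It satisfies $g_l\rho=\rho$ for $l=1,\dots,4$, so the Mermin expression equals $4$.

Each of $g_1,g_2,g_3,g_4,g_1g_2,g_2g_3$ is a tensor product of two antisymmetric operators, one for each source. These terms do not contribute to $\tr(\rho\,X\otimes Y)$ when $X$ and $Y$ are symmetric. The other two terms of $\rho$ add up to the product state
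$$\tfrac18(I-\sJ\otimes PQ)\otimes\tfrac14I.$$
Thus $\rho$ is independent.

In the general case choose $B\in R_s\cap R_t$, and put $\ell:=|R_s|-1$ and $\ell':=|R_t\setminus R_s|$. Then $N=\ell+\ell'+1$. The isometry $V_\ell:\C^2\to(\C^2)^{\otimes\ell}$ with $V_\ell\xi=\xi^{\otimes\ell}$ and $V_\ell\bar\xi=\bar\xi^{\otimes\ell}$ commutes with complex conjugation, so it is real. Since $\sZ+i\sX=2\xi\bar\xi^*$, we have
$$V_\ell^*(\sZ\pm i\sX)^{\otimes\ell}V_\ell=2^{\ell-1}(\sZ\pm i\sX).$$
Apply $V_\ell$ to the system of $A$, and distribute the resulting factors among $R_s\setminus\{B\}$. Apply $V_{\ell'}$ to the system of $C$, and distribute the factors among $R_t\setminus R_s$. All these parties measure $\sZ$ and $\sX$, and all the remaining systems are one-dimensional. A real isometry acting within one source preserves independence. By (\ref{merminop}), $M_U=2^{\ell-1}2^{\ell'-1}\cdot4=2^{N-1}$.
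\end{proof}

\subsection{Bounds for complex models}

A complex model with outcomes $\pm1$ can be put in {\bf standard form} without changing its behaviour. This means that the state is a product vector $\Psi=\bigotimes_s\psi_s$ and that the observables are selfadjoint involutions. To obtain it, purify each $\sigma_s$ and give the purifying factor to a party in $R_s$. Then replace each observable $D=E_+-E_-$ by
$$\begin{pmatrix}D&\sqrt{I-D^2}\\ \sqrt{I-D^2}&-D\end{pmatrix}.$$
The auxiliary qubit is supplied, in its first basis state, by one of the sources of that party.

Greenberger--Horne--Zeilinger correlations are known to require a common source in the complex theory; see for example \cite{CWR}. We need the following version, for which we give a direct proof.

\begin{proposition}\label{cbound}
The following facts hold.
\begin{itemize}
\item[(a)] Let $U$ be a set of $N\geq3$ parties which is contained in no $R_s$. Then $M_U\leq2^{N-1}-\frac1{32N}$ on $\cC(\cN)$.
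\item[(b)] In the bilocal network the maximum of $M_{\{A,B,C\}}$ on $\cC(\cN)$ is $2\sqrt2$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Take a model in standard form. For $|\bx|$ even let $O_\bx:=(-1)^{|\bx|/2}\prod_{\mu\in U}A_{\mu,x_\mu}$, and put $\eta:=\max_\bx\|O_\bx\Psi-\Psi\|$. Define the unitary operators $W_\mu:=A_{\mu,0}A_{\mu,1}$.

If $\bx$ has its two non-zero entries at $\mu$ and $\nu$, then $O_{\mathbf 0}O_\bx=-W_\mu W_\nu$. Hence $\|W_\mu\Psi+W_\nu^*\Psi\|\leq2\eta$ for $\mu\neq\nu$. Comparing both vectors with $-W_\kappa^*\Psi$ for a third party $\kappa$, we get
$$\|W_\mu\Psi-W_\nu\Psi\|\leq4\eta.$$
Fix $\mu$ and put $c:=\langle\Psi|W_\mu\Psi\rangle$. The last two estimates give $|c+\bar c|\leq6\eta$. Since $O_{\mathbf 0}W_\mu O_{\mathbf 0}=W_\mu^*$, we also have $|c-\bar c|\leq2\eta$. Therefore $|c|^2\leq10\eta^2$.

For $\nu\in U$, let $\Pi_\nu$ be the product of the projectors onto the vectors $\psi_s$ with $\nu\notin R_s$. It commutes with $W_\nu$ and fixes $\Psi$. Every source misses some party in $U$, so the product of the commuting projectors $\Pi_\nu$ is the projector onto $\Psi$. It follows that
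$$1-|c|^2\leq\sum_{\nu\in U}\|(I-\Pi_\nu)W_\mu\Psi\|^2=\sum_{\nu\in U}\|(I-\Pi_\nu)(W_\mu-W_\nu)\Psi\|^2\leq16(N-1)\eta^2.$$
Thus $\eta^2\geq1/(16N)$. As $\|O_\bx\Psi-\Psi\|^2=2-2\langle\Psi|O_\bx\Psi\rangle$, some term of $M_U$ is at most $1-1/(32N)$.

(b) See Appendix \ref{app}.
\end{proof}

\subsection{The networks in which the two theories agree}

We can now prove the first main result.

\begin{theorem}\label{main1}
Let $\cN$ be a connected network. The following facts hold.
\begin{itemize}
\item[(a)] If $R_s=\cP$ for some source $s$, then $\cR(\cN)=\cC(\cN)$ for all sets of settings and outcomes.
\item[(b)] Otherwise, already with two settings and two outcomes per party, $\cR(\cN)$ contains a behaviour outside the closed convex hull of $\cC(\cN)$.
\item[(c)] In the bilocal network, the maximum of the Mermin expression is $4$ on $\cR(\cN)$ and $2\sqrt2$ on $\cC(\cN)$.
\end{itemize}
\end{theorem}

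\begin{proof}
(a) Complexify a real model and regard all its systems as emitted by $s$. This gives $\cR(\cN)\subset\cC(\cN)$. The opposite inclusion is Proposition \ref{simul}.

(b) Choose $s$ such that $R_s$ is maximal under inclusion. Since $R_s\neq\cP$ and $\cN$ is connected, some $R_t$ meets both $R_s$ and its complement. By maximality $R_s\not\subset R_t$, and $U:=R_s\cup R_t$ is contained in no $R_u$. Propositions \ref{realmermin} and \ref{cbound}(a) both apply to $U$. The functional $M_U$ is linear, so the bound extends to the closed convex hull.

(c) This follows from Propositions \ref{realmermin} and \ref{cbound}(b).
\end{proof}

\begin{remark}
The theorem is unchanged if Definition \ref{defop} is replaced by any weaker requirement, such as factorisation for measurements on single sources only. Indeed, the proof of $\cR(\cN)\subset\cC(\cN)$ in (a) does not use independence, and all the real models constructed above satisfy Definition \ref{defop}.
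\end{remark}

\section{Repeated sources and reduction to the complex case}

The state of Proposition \ref{realmermin} has a single hidden correlation, so the identity (\ref{four}) does not constrain it. A second round provides a second edge, disjoint from the first, and Theorem \ref{class} then applies.

\subsection{Repeatable states}

\begin{definition}
Let $\omega$ be a state of finitely many source algebras $(\cA_s)_{s\in S}$. Consider $m$ copies $\cA_{s,r}$, $r=1,\dots,m$, of each $\cA_s$. An {\bf $m$-fold repetition} of $\omega$ is an independent state of these $m|S|$ sources whose restriction to $\bigotimes_s\cA_{s,r}$ equals $\omega$ for each $r$. We call $\omega$ {\bf $m$-repeatable} if it has an $m$-fold repetition, and {\bf repeatable} if it has one for every $m$.
\end{definition}

\begin{remark}
No tensor product structure is imposed on the state of the different rounds. If it were, we would return to the product states of \cite{Renou}. In fact, take $x\in\Lambda_s$ and $y\in\Lambda_t$. In the state $\omega\otimes\omega$, the selfadjoint elements $x\otimes x$ and $y\otimes y$ have mean zero, while their product has mean $K_{st}(x,y)^2$. So $\omega\otimes\omega$ is independent only if $\omega=\bigotimes_s\omega_s$.
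\end{remark}

By Theorem \ref{class}(b), the amplitudes of a state of split type depend on the state alone. So does the angle
$$\theta(\omega):=\sum_s\arctan\alpha_s>0.$$
For the same reason a state of split type is never of complex type.

\begin{theorem}\label{repeat}
Let $\omega$ be a state of finitely many source algebras. The following facts hold.
\begin{itemize}
\item[(a)] For $m\geq2$, $\omega$ is $m$-repeatable if and only if either it is of complex type, or it is of split type with $\theta(\omega)\leq\pi/(2m)$.
\item[(b)] $\omega$ is repeatable if and only if it is of complex type.
\item[(c)] If $\omega$ is of complex type and has at least three active sources, the complex states $\varphi_s$ are unique up to simultaneous complex conjugation of their values on the algebras $\cA_s$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Suppose that $\omega$ is of one of the two stated forms. Define an $\epsilon$-product on the $m|S|$ sources by using $\varphi_s$ on every copy of $\cA_s$. It restricts to $\omega$ in each round. In the first case it is of complex type, hence a state. In the second case it is a state by Proposition \ref{pos}(c). Being an $\epsilon$-product, it is independent.

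Conversely, let $\widetilde\omega$ be an $m$-fold repetition. Then $\omega$ is independent. If it has no active source, Lemma \ref{wick} gives $\omega=\bigotimes_s\omega_s$, which is of complex type. Otherwise an edge $\{s,t\}$ of $\omega$ gives the disjoint edges $\{(s,1),(t,1)\}$ and $\{(s,2),(t,2)\}$ of $\widetilde\omega$. By Theorem \ref{class}(a), $\widetilde\omega$ is an $\epsilon$-product, with functionals $\omega_s+e\,k_{s,r}$. Restricting to the round $r$, we obtain
\begin{equation}\label{round}
\omega=\re\bigotimes_s(\omega_s+e\,k_{s,r}),\qquad r=1,\dots,m.
\end{equation}
In particular $k_{s,r}\neq0$ exactly when $s$ is active for $\omega$. Write $k_s:=k_{s,1}$, and let $\alpha_s$ be its amplitude.

Assume first that exactly two sources $s,t$ are active. By Proposition \ref{pos}(a), $0<\alpha_s\alpha_t\leq1$. Put $k_s':=-\epsilon k_s/\alpha_s$ and $k_t':=\alpha_sk_t$. Then $K_{st}=-k_s'\otimes k_t'$, so these functionals represent $\omega$ as a $(-1)$-product. Their amplitudes are $1$ and $\alpha_s\alpha_t$. By Proposition \ref{pos}(b), $\omega$ is of complex type.

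Assume now that at least three sources are active. Theorem \ref{class}(b), applied to (\ref{round}), gives $k_{s,r}=\pm k_s$. Hence all the copies of $s$ have amplitude $\alpha_s$. If $\epsilon=-1$, apply Proposition \ref{pos}(a) to the sources $(s,1)$ and $(s,2)$ of $\widetilde\omega$. We obtain $\alpha_s^2\leq1$ for every $s$, so $\omega$ is of complex type by Proposition \ref{pos}(b). If $\epsilon=1$, then $\omega$ is of split type, and Proposition \ref{pos}(c) applied to $\widetilde\omega$ gives $m\,\theta(\omega)\leq\pi/2$.

(b) This follows from (a), because $\theta(\omega)$ is positive and does not depend on $m$.

(c) This is Theorem \ref{class}(b).
\end{proof}

\begin{remark}
By Remark \ref{quat}, the theorem applies to commuting algebras on a real or quaternionic Hilbert space of any dimension. If their state is repeatable, take the GNS representation of each $\varphi_s$. The expectations of all the selfadjoint elements of $\cA$ are then those of a product vector in a tensor product of complex Hilbert spaces, one for each source.
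\end{remark}

\subsection{The behaviours of repeatable models}

Let $\cR_m(\cN)$ be the set of behaviours of real models with an $m$-repeatable state, and let $\cR_\infty(\cN)$ be the set of those with a repeatable state. Then
$$\cR(\cN)=\cR_1(\cN)\supset\cR_2(\cN)\supset\cdots\supset\cR_\infty(\cN).$$
To see that this chain need not reach $\cC(\cN)$ after finitely many steps, we use a property of parity correlations. Rigidity results for such correlations were obtained by Sekatski, Boreiri and Brunner \cite{SBB}. The following inequality suffices for us.

\begin{lemma}\label{parity}
Consider the triangle network with one setting and outcomes $\pm1$. Every behaviour in $\cC(\cN)$ with $\langle A\rangle\leq0$ satisfies
$$\langle B\rangle\langle C\rangle\leq3\sqrt{2-2\langle ABC\rangle}.$$
\end{lemma}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

Our second main result follows.

\begin{theorem}\label{main2}
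For every network $\cN$ and all sets of settings and outcomes, the following facts hold.
\begin{itemize}
\item[(a)] $\cR_\infty(\cN)=\cC(\cN)$.
\item[(b)] If $m\geq2$ and $p\in\cR_m(\cN)$, there is $q\in\cC(\cN)$ with $p\geq\cos(\frac\pi{2m})\,q$. In particular, for every $\bx$, the total variation distance between $p(\cdot|\bx)$ and $q(\cdot|\bx)$ is at most $\pi^2/(8m^2)$.
\item[(c)] If $\cN$ has at most two sources, then $\cR_2(\cN)=\cC(\cN)$.
\end{itemize}
Moreover,
\begin{itemize}
\item[(d)] in the triangle network with one setting and two outcomes, $\cR_m(\cN)$ is not contained in the closure of $\cC(\cN)$ for any finite $m$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Combine Theorem \ref{repeat}(b) with Proposition \ref{simul}.

(b) If the state $\omega$ of the model is of complex type, take $q=p$. Otherwise it is of split type with $\theta(\omega)\leq\pi/(2m)$. Let $q$ be the behaviour of the same measurements in the state $\bigotimes_s\omega_s$. A tensor product of effects has the form $Z^*Z$, so Proposition \ref{pos}(c) gives $p\geq\cos(\frac\pi{2m})q$. The total variation distance is $\sum_{\mathbf a}\max(q-p,0)$, which is at most $1-\cos\frac\pi{2m}\leq\pi^2/(8m^2)$.

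(c) A state of split type has at least three sources. The claim thus follows from Theorem \ref{repeat}(a) and Proposition \ref{simul}.

(d) Let each source send one copy of $\R^2$ to each of its two parties. Put $\alpha:=\tan\frac\pi{6m}$ and $\rho_0:=\frac14(I-\sJ\otimes\sJ)$, and define
$$\omega_s(x):=\tr(\rho_0x),\qquad k_s(x):=\alpha\tr\big(\rho_0(\sJ\otimes I)x\big).$$
The orthogonal antisymmetric matrix $\sJ\otimes I$ commutes with $\rho_0$. Hence $k_s(x^*)=-k_s(x)$, and the Cauchy--Schwarz inequality gives $\alpha_s\leq\alpha$. Equality is attained on the pair $I$, $\sJ\otimes I$. The corresponding $(+1)$-product $\omega$ has $\theta(\omega)=\pi/(2m)$. It is therefore a state by Proposition \ref{pos}(c), and it is $m$-repeatable by Theorem \ref{repeat}(a) (for $m=1$, simply because it is independent).

Let each party measure the symmetric involution $-\sJ\otimes\sJ$ on the two systems it receives. We have
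$$\varphi_s(\sJ\otimes I)=\varphi_s(I\otimes\sJ)=-\alpha e,\qquad\varphi_s(\sJ\otimes\sJ)=-1.$$
Since $e^2=1$, formula (\ref{eprod}) gives
$$\langle A\rangle=\langle B\rangle=\langle C\rangle=-\alpha^2,\qquad\langle ABC\rangle=1.$$
This behaviour, and every behaviour sufficiently close to it, violates Lemma \ref{parity}.
\end{proof}

\subsection{The complex structure}

With infinitely many rounds, the imaginary unit of Theorem \ref{repeat} becomes an operator in the real Hilbert space. It is obtained by the standard device of averaging over infinitely many tensor factors, as in \cite{Stormer}.

Let $\omega$ be a state on $\cA$ and let $(\mathsf K,\pi,\Omega)$ be its real GNS representation. The operators $\pi(x)$ with $x\in\cA_s$ are bounded by $\|x\|$, because $\|x\|^2I-x^*x$ has a selfadjoint square root in $\cA_s$. Recall that an operator $J$ with $J^*=-J$ and $J^2=-I$ makes $\mathsf K$ a complex Hilbert space with scalar product $(\cdot|\cdot)-i(\cdot|J\cdot)$; see \cite[Sect.~2.2]{MO}.

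\begin{proposition}\label{centre}
Let $\omega$ be a state of complex type of infinitely many sources, and put $\varphi:=\bigotimes_s\varphi_s$. Suppose that there are distinct sources $s_1,s_2,\dots$ and uniformly bounded $y_l\in\Lambda_{s_l}$ with $\varphi_{s_l}(y_l)=i$. Then $J_n:=\frac1n\sum_{l\leq n}\pi(y_l)$ converges strongly to an operator $J$ with the following properties.
\begin{itemize}
\item[(a)] $J^*=-J$, $J^2=-I$, and $J$ lies in the centre of the strong closure of $\pi(\cA)$.
\item[(b)] For all $X,Y\in\cA$,
$$(\pi(X)\Omega|\pi(Y)\Omega)-i\,(\pi(X)\Omega|J\pi(Y)\Omega)=\varphi(X^*Y).$$
In particular $J$ does not depend on the choice of the $y_l$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $X,Y\in\cA$. They involve finitely many sources. Thus, if $l\neq l'$ lie outside a finite set,
$$\varphi(X^*y_lY)=i\varphi(X^*Y),\qquad\varphi(X^*y_l^*y_{l'}X)=\varphi(X^*X).$$
The exceptional terms are uniformly bounded, and their proportion tends to zero. Taking real parts we obtain, as $n,n'\to\infty$,
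$$(\pi(X)\Omega|J_n\pi(Y)\Omega)\to-\operatorname{Im}\varphi(X^*Y),\qquad(J_n\pi(X)\Omega|J_{n'}\pi(X)\Omega)\to\|\pi(X)\Omega\|^2.$$
The second limit shows that $J_n\pi(X)\Omega$ is a Cauchy sequence whose limit has norm $\|\pi(X)\Omega\|$. The $J_n$ are uniformly bounded, so they converge strongly to an isometry $J$. It is antiselfadjoint because every $J_n$ is, and hence $J^2=-I$. It commutes with $\pi(X)$ because $\|[J_n,\pi(X)]\|\to0$. This proves (a), and the first limit proves (b).
\end{proof}

The hypothesis holds for every infinite repetition of a state with at least three active sources. Indeed, the proof of Theorem \ref{repeat} shows that such a repetition is of complex type with $k_{s,r}=\pm k_s$. It suffices to choose $y\in\Lambda_s$ with $k_s(y)=1$ and to take $\pm y$ in the successive rounds. By Theorem \ref{class}(b), the resulting $J$ is determined by the state up to sign.

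\section{Conclusions}

Real quantum theory with operationally independent sources is not equivalent to complex quantum theory. It has strictly more correlations in every connected network without a common source. For instance, a Mermin value above $2\sqrt2$ in the bilocal network would contradict the complex theory and be compatible with the real one.

The additional correlations require states which cannot be prepared repeatedly with independent sources. Independence across two rounds forces every hidden correlation to be the product of two functionals, up to one sign $\epsilon$ common to all the sources. Positivity across many rounds then excludes the split-complex sign. What remains is exactly complex quantum theory.

We have not determined which networks with three or more sources satisfy $\cR_m(\cN)=\cC(\cN)$ for some finite $m$, nor whether the order $m^{-2}$ in Theorem \ref{main2}(b) is optimal for behaviours.

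\appendix
\section{Proof of some propositions}\label{app}

\noindent{\bf Proof of Proposition \ref{cbound}(b)}.
In a complex bilocal model, the reduced state of $A$ and $C$ is a product $\sigma=\sigma_A\otimes\sigma_C$. For a density matrix $\tau$ and selfadjoint $X,Y$ put
$$(X,Y)_\tau:=\tr(\tau^{1/2}X\tau^{1/2}Y).$$
This is the Hilbert--Schmidt product of the selfadjoint operators $\tau^{1/4}X\tau^{1/4}$ and $\tau^{1/4}Y\tau^{1/4}$. It is therefore real, symmetric and positive semidefinite, and we write $\|\cdot\|_\tau$ for the associated seminorm. The Cauchy--Schwarz inequality gives $\|X\|_\tau^2\leq\tr(\tau X^2)$, which is at most $1$ if $X$ is a contraction.

Let $\sigma_{ABC}$ be the total state. The operator $T_y:=\tr_B(\sigma_{ABC}B_y)$ satisfies $-\sigma\leq T_y\leq\sigma$. Hence $T_y=\sigma^{1/2}D_y\sigma^{1/2}$ for a selfadjoint contraction $D_y$. Define
$$G_0:=A_0\otimes C_0-A_1\otimes C_1,\qquad G_1:=A_0\otimes C_1+A_1\otimes C_0.$$
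Then
$$M_{\{A,B,C\}}=(D_0,G_0)_\sigma-(D_1,G_1)_\sigma\leq\|G_0\|_\sigma+\|G_1\|_\sigma.$$
The form $(\cdot,\cdot)_\sigma$ factorises on tensor products. The cross terms of $\|G_0\|_\sigma^2$ and $\|G_1\|_\sigma^2$ are $\mp2(A_0,A_1)_{\sigma_A}(C_0,C_1)_{\sigma_C}$, so they cancel in the sum. We get
$$\|G_0\|_\sigma^2+\|G_1\|_\sigma^2=\big(\|A_0\|_{\sigma_A}^2+\|A_1\|_{\sigma_A}^2\big)\big(\|C_0\|_{\sigma_C}^2+\|C_1\|_{\sigma_C}^2\big)\leq4.$$
Thus $M_{\{A,B,C\}}\leq2\sqrt2$.

To attain this value, let $C_0=C_1=I$ and let $A$ and $B$ share the vector $(e_1\otimes e_1+e_2\otimes e_2)/\sqrt2$. Take $A_0=\sZ$, $A_1=\sX$, $B_0=(\sZ-\sX)/\sqrt2$ and $B_1=-(\sZ+\sX)/\sqrt2$. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Lemma \ref{parity}}.
Take a model in standard form, with $\Psi=\psi_1\otimes\psi_2\otimes\psi_3$ and commuting involutions $A,B,C$. Put
$$\eta:=\sqrt{2-2\langle ABC\rangle}=\|B\Psi-AC\Psi\|.$$
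Let $\Pi_s$ be the projector onto $\psi_s$. We have $\Pi_3B\Pi_3=b\,\Pi_3$ and $\Pi_3C\Pi_3=c\,\Pi_3$, where $b$ is a selfadjoint contraction on $\sH_{2,B}$ and $c$ is a selfadjoint contraction on $\sH_{1,C}$. The operators $A,b,c$ act on different factors, so they commute. Since $A$ also commutes with $\Pi_3$, applying $\Pi_3$ to $B\Psi-AC\Psi$ gives
\begin{equation}\label{bAc}
\|(b-Ac)\Psi\|\leq\eta.
\end{equation}
From $b^2-c^2=(b+Ac)(b-Ac)$ we deduce $\|(b^2-c^2)\Psi\|\leq2\eta$.

Put $\lambda:=\langle\Psi|c^2\Psi\rangle\geq0$. Then $\Pi_1c^2\Psi=\lambda\Psi$ and $\Pi_1b^2\Psi=b^2\Psi$. Therefore
\begin{equation}\label{c2}
\|c^2\Psi-\lambda\Psi\|=\|(I-\Pi_1)(c^2-b^2)\Psi\|\leq2\eta.
\end{equation}
Finally, $b$ and $c$ act on different sources, so $\langle B\rangle\langle C\rangle=\langle\Psi|cb\,\Psi\rangle$. By (\ref{bAc}) and (\ref{c2}),
$$\langle B\rangle\langle C\rangle\leq\langle\Psi|Ac^2\Psi\rangle+\eta\leq\lambda\langle A\rangle+3\eta.$$
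The right-hand side is at most $3\eta$ when $\langle A\rangle\leq0$. \hfill$\Box$

\end{document}
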